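\documentclass[a4paper,10pt]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
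\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}
\title{The Morita homotopy category and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the group-completed Morita homotopy category of Dell'Ambrogio and Tabuada, a morphism is a formal difference of homomorphisms $A\to M_k(B)$. We characterize the separable $\Cstar$-algebras $A$ for which such differences, taken up to homotopy and along a shape system of $A$, compute the $E$-theory spaces of $(A,B)$ for all $B$. The condition is that the identity of $A$ be approximately a difference of homotopy summands of finite-dimensional representations. This answers two questions of Bunke. The condition holds for all nuclear quasidiagonal algebras, and for the full and reduced $\Cstar$-algebras of all virtually special groups. It fails for some residually finite-dimensional algebras. As an application, we recover the whole of separable $E$-theory inside the universal continuous additive invariant, whose definition involves no exactness.
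\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dell'Ambrogio and Tabuada \cite{DT} assembled unital $\Cstar$-algebras and $\Cstar$-categories into an additive category $\Ho(\cM_\Mor)^{-1}$. It is universal for inverting Morita equivalences and preserving finite products, and the morphisms from $\C$ to $B$ form the group $K_0(B)$. Kasparov's $KK$-theory and the $E$-theory of Connes and Higson \cite{CH} also corepresent $K_0$. However, they are built from infinite-dimensional modules or from suspensions, and their universal properties require exactness. One would like to know when the elementary construction, once topology is taken into account, already produces the bivariant theory. For dg categories, the analogous comparison succeeds when the source is smooth and proper; see \cite{CT}.

Dadarlat and Loring \cite{DL} removed the suspensions from $E$-theory when the identity of $A$ has an additive inverse up to asymptotic homotopy. This hypothesis, analysed for nuclear algebras in \cite{DP}, excludes every algebra with a non-zero projection. Dadarlat \cite{Da2,Da3} realized $K$-homology classes of groups by approximate representations. Willett classified approximate representations stably when the group $\Cstar$-algebra is quasidiagonal and has the local lifting property; see \cite[\S1]{Bu}.

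The general problem was recently formulated by Bunke \cite{Bu}. Write $A$ as the limit of a shape system $(A_n)$, so that a homomorphism out of $A_n$ is an approximate homomorphism out of $A$. Group completing the spaces $\Hom(A_n,B\otimes\K)$ and passing to the limit, he obtains a space $\cR_A(B)$ and a natural map
\[
\alpha\colon \cR_A(B)\too \Omega^\infty\bE(A,B)
\]
to the $E$-theory mapping space; see \S\ref{sec:completion}. For $A$ in a class $\cU_{\mathrm{nq}}$ generated by the nuclear quasidiagonal algebras, he proves that the functor $\cR_A$ is homological, that $\alpha$ has a section, and that $\alpha$ is bijective on the Hausdorff quotients of $\pi_0$. He asks whether $\alpha$ is an equivalence for these algebras, and whether it is one whenever $\cR_A$ is homological.

We answer both questions positively, by identifying exactly when $\alpha$ is an equivalence. Let $G(A,B)$ be the Grothendieck group of homotopy classes of homomorphisms $A\to M_k(B)$, and let $\tau\colon G(A,B)\to E(A,B)$ be the obvious map. Call a homomorphism \emph{perfect} if, up to homotopy, it is a direct summand of one with values in scalar matrices. Say that $A$ has a \emph{perfect diagonal} if the class of each map $A_n\to A^+$ is a difference of perfect ones. The first main result combines Proposition~\ref{prop:key} with \S\ref{sec:completion}.

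\begin{thm}\label{thm:main1}
For a separable $\Cstar$-algebra $A$ with shape system $(A_n)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $A$ has a perfect diagonal.
\item[(b)] For every $n$ there is $m\ge n$ such that, for every separable unital $B$, the kernel of $\tau\colon G(A_m,B)\to E(A_m,B)$ vanishes in $G(A_n,B)$, and the image of $E(A_m,B)$ in $E(A_n,B)$ lies in the image of $\tau$.
\item[(c)] The map $\alpha\colon\cR_A(B)\to\Omega^\infty\bE(A,B)$ is an equivalence for every separable $B$.
\item[(d)] The functor $\cR_A$ is homological.
\end{itemize}
\end{thm}

Condition (a) concerns only the identity of $A$, and it can be checked well beyond the nuclear case. The second main result collects Corollaries~\ref{cor:nuclear} and~\ref{cor:simple}, Theorem~\ref{thm:groups} and Proposition~\ref{prop:T}.

\begin{thm}\label{thm:main2}
Let $\Gamma$ be a countable group. The following algebras have a perfect diagonal:
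\begin{itemize}
\item[(i)] every separable nuclear quasidiagonal $\Cstar$-algebra;
\item[(ii)] $\Cstar(\Gamma)$, if $\Gamma$ is $K$-amenable and $\Cstar(\Gamma)$ is MF;
\item[(iii)] $\Cstar_r(\Gamma)$, if in addition $\Gamma$ is exact and $\Cstar_r(\Gamma)$ is MF.
\end{itemize}
A separable simple unital nuclear algebra with non-zero $K$-theory has a perfect diagonal if and only if it is quasidiagonal. The completion of $\C[\mathrm{SL}_3(\Z)]$ in its finite-dimensional unitary representations does not have a perfect diagonal.
\end{thm}

We call a group \emph{virtually special} if some subgroup of finite index embeds in a finitely generated right-angled Artin group. Finitely generated Coxeter groups \cite{HW} and fundamental groups of closed hyperbolic $3$-manifolds \cite{Ag} are examples. For these groups we obtain the homotopy type of the group-completed space of approximate representations; see \S\ref{sec:groups}.

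\begin{cor}\label{cor:special}
Let $\Gamma$ be virtually special, and let $A$ be $\Cstar(\Gamma)$ or $\Cstar_r(\Gamma)$. Then $\alpha$ is an equivalence for every separable $B$. If $\Gamma$ is torsion-free, there is an equivalence
\[
\cR_A(\C)\simeq\Map(B\Gamma,\Z\times BU).
\]
\end{cor}

The last result, proved in \S\ref{sec:invariants}, returns to the universal property of \cite{DT}. Adding continuity to it yields bivariant $K$-theory. Let $j$ denote Bunke's universal continuous additive invariant, with target $\cU$.

\begin{thm}\label{thm:main3}
\leavevmode
\begin{itemize}
\item[(i)] Let $F$ be a functor from small unital $\Cstar$-categories to abelian groups which inverts Morita equivalences and preserves finite products and filtered colimits. On separable unital algebras with a perfect diagonal, $F$ extends to an additive functor on the $E$-theory category.
\item[(ii)] The separable $E$-theory $\infty$-category is the idempotent completion of the full subcategory of $\cU$ on the objects $j(A)$, with $A$ unital and having a perfect diagonal.
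\end{itemize}
\end{thm}

Bunke also asks whether $\cU_{\mathrm{nq}}$ is generated by semiprojective nuclear quasidiagonal algebras. We do not settle this, and our proofs do not need it.

\subsection*{Conventions}
Scalars are complex. Homomorphisms are $*$-homomorphisms and need not be unital. We write $A^+$ for $A$ with a new unit adjoined, $\K$ for the compact operators on $\ell^2$, and $r_l\in\K$ for the projection onto the first $l$ coordinates. Point-norm homotopy classes are denoted by $[A,B]$, homotopy classes of asymptotic morphisms by $[[A,B]]$, and Grothendieck groups by $\Gr$. A separable algebra is \emph{MF} if it embeds in some $\prod_i M_{k_i}/\bigoplus_i M_{k_i}$. Quasidiagonal algebras are MF, and the converse holds for nuclear algebras \cite{BK}.

\section{Correspondences up to homotopy}

This section introduces the groups $G(A,B)$ and recalls the two tools on which the proof rests, shape systems and unsuspended $E$-theory.

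\subsection{The groups $G(A,B)$}

\begin{defi}
Let $V(A,B):=\colim_k[A,M_k(B)]$, an abelian monoid under block sum, and let $G(A,B):=\Gr\,V(A,B)$. Composition of homomorphisms induces a bilinear composition on these groups. For separable algebras, $\tau\colon G(A,B)\to E(A,B)$ sends a homomorphism to its $E$-theory class.
\end{defi}

The usual rotation shows that $[\varphi+\psi]=[\varphi]+[\psi]$ when $\varphi$ and $\psi$ have orthogonal ranges.

\begin{remark}\label{rem:DT}
Let $A$ and $B$ be unital. By \cite[Theorem 1.4]{DT}, the morphisms $A\to B$ in $\Ho(\cM_\Mor)$ are the homomorphisms $A\to M_k(B)$ up to unitary isomorphism of the associated correspondences. Hence $G(A,B)$ is the quotient of $\Hom_{\Ho(\cM_\Mor)^{-1}}(A,B)$ by homotopy. In particular $G(\C,B)=K_0(B)$.
\end{remark}

\begin{notation}
Let $\widetilde G(A,C)$ be the kernel of $G(A,C^+)\to G(A,\C)$. By split exactness of $E$-theory, $\tau$ maps $\widetilde G(A,C)$ to $E(A,C)\subset E(A,C^+)$.
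\end{notation}

\begin{lemma}\label{lem:sharp}
Let $A,B,C$ be separable, with $B$ unital, and let $y\in\widetilde G(A,C)$. There is a monoid homomorphism $y^\sharp\colon V(C,B)\to G(A,B)$ such that $y^\sharp[x]=[x']\circ y$ for every extension $x'\colon C^+\to M_k(B)$ of $x\colon C\to M_k(B)$. It satisfies $\tau(y^\sharp[x])=\tau[x]\circ\tau(y)$.
\end{lemma}

\begin{proof}
The unital extension of $x$ is the orthogonal sum of $x'$ and a homomorphism which factors through $C^+\to\C$. The latter annihilates $y$, so $[x']\circ y$ is independent of the extension. Homotopies extend to $C^+$, and a block sum of extensions extends the block sum. Thus $y^\sharp$ is well defined and additive. The last formula is the functoriality of $\tau$.
\end{proof}

\subsection{Shape systems}\label{subsec:shape}

A \emph{shape system} for $A$ is a presentation $A=\colim_nA_n$ by separable algebras whose connecting maps are semiprojective. We write $p_n\colon A_n\to A$ for the canonical maps. Every separable algebra has a shape system, and a unital algebra has one consisting of unital algebras and unital maps \cite[Theorem 4.3]{Bl}. We use only the following property \cite[Theorem 3.1 and Corollary 3.2]{Bl}. Let $D=\colim_kD_k$ be a sequential inductive limit.
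\begin{itemize}
\item The restriction to $A_n$ of a homomorphism $A_{n+1}\to D$ is homotopic to one which factors through some $D_k$.
\item If two homomorphisms $A_{n+1}\to D_k$ become homotopic in $D$, then their restrictions to $A_n$ become homotopic in some $D_l$.
\end{itemize}
The $D_k$ need not be separable, as one sees by passing to separable subalgebras. Lifting on $A_{n+1}$ and then restricting to $A_n$ therefore gives a well-defined map
\begin{equation}\label{eq:lift0}
[A_{n+2},D]\too\colim_k\,[A_n,D_k].
\end{equation}
For the system $M_k(D_k)$, whose limit is $D\otimes\K$, we obtain a monoid homomorphism
\begin{equation}\label{eq:lift}
\ell_n\colon[A_{n+2},D\otimes\K]\too\colim_kV(A_n,D_k).
\end{equation}
It is natural in the system $(D_k)$. It sends a homomorphism with values in some $M_j(D_k)$ to its restriction to $A_n$, and its composite with the map to $[A_n,D\otimes\K]$ is restriction. We also apply $\ell_n$ to elements of $V(A_{n+2},D)$, and we extend it to Grothendieck groups.

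The next lemma goes back to \cite{Da1}.

\begin{lemma}\label{lem:asymptotic}
For separable $B$ there are monoid homomorphisms
\[
\rho_n\colon[[A,B\otimes\K]]\too V(A_n,B)
\]
such that $\tau(\rho_nx)=x\circ p_n$ in $E(A_n,B)$, and $\rho_n[\varphi]=[\varphi p_n]$ for every homomorphism $\varphi\colon A\to M_k(B)$.
\end{lemma}

\begin{proof}
An asymptotic morphism $x$ is a homomorphism into the inductive limit, over $T$, of the algebras $C_b([T,\infty),B\otimes\K)$. By \eqref{eq:lift0}, it determines a class of paths $(f_t)_{t\ge T}$ of homomorphisms $A_{n+2}\to B\otimes\K$. Put $\rho_nx:=\ell_n[f_T]$. The same construction for $C([0,1],B)$ shows that this depends only on the homotopy class of $x$. Additivity and the second formula are clear. Finally, $x p_{n+2}$ is homotopic to the asymptotic morphism $(f_t)_t$, which is homotopic to the constant one $f_T$ through $f_{T+s(t-T)}$.
\end{proof}

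\subsection{Unsuspended $E$-theory}

We use the following form of Cuntz's algebra $q\C$ \cite{Cu2}.

\begin{notation}
For a $\Cstar$-algebra $D$, let
\[
qD:=\{f\in C_0((0,1],M_2(D))\mid f(1)\text{ is diagonal}\}=q\C\otimes D,
\]
and let $\varepsilon\colon qD\to D$ be the map $f\mapsto f(1)_{11}$.
\end{notation}

\begin{lemma}\label{lem:q}
Let $D$ and $B$ be separable.
\begin{itemize}
\item[(i)] The map $\varepsilon$ is an $E$-equivalence.
\item[(ii)] There is an automorphism $\theta$ of $qD$ such that $\id\oplus\theta\colon qD\to M_2(qD)$ is null-homotopic.
\item[(iii)] There is an isomorphism $E(D,B)\simeq[[qD,B\otimes\K]]$ which sends $\xi$ to the unique element whose $E$-theory class is $\xi\circ\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\varepsilon$ is surjective, and its kernel has the cone $C_0((0,1],D)e_{22}$ as a full corner. This gives (i).

For (ii) we may take $D=\C$. Let $\theta$ be conjugation by $s=e_{12}+e_{21}$. Regard $M_2(q\C)$ as an algebra of functions with values in $M_2\otimes M_2$, whose value at $1$ lies in $M_2\otimes\C^2=M_2\oplus M_2$. Consider the unitaries $W\in M_2\otimes M_2$ such that $W(1\otimes e_{11})W^*$ is a projection of rank $(1,1)$ in $M_2\oplus M_2$. They form a bundle over $\mathbb P^1\times\mathbb P^1$ with fibre $U(2)\times U(2)$, hence a path-connected space. Each of them defines a homomorphism $f\mapsto W(1\otimes f)W^*$ from $q\C$ to $M_2(q\C)$. The unitary $e_{11}\otimes1+e_{22}\otimes s$ gives $\id\oplus\theta$. The tensor flip gives $f\mapsto f\otimes1$, which factors through the cone $C_0((0,1],M_2)$.

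The theorem of Dadarlat and Loring \cite[Theorem 4.3]{DL} says that $[[C,B\otimes\K]]\to E(C,B)$ is an isomorphism whenever the identity of $C$ has an additive inverse in $[[C,C\otimes\K]]$. So (iii) follows from (i) and (ii).
\end{proof}

\section{Perfect correspondences}

Here we prove the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:main1}. The idea is that a perfect homomorphism into $B$ lifts to $qB$ after adding scalars, and that over $qB$ the elements of $E$-theory are represented by maps.

\begin{defi}
Let $B$ be unital. A homomorphism $A\to M_k(B)$ is \emph{scalar} if it takes values in $M_k(\C)1_B$. A homomorphism $\varphi\colon A\to M_k(B)$ is \emph{perfect} if $[\varphi]+[\psi]=[\pi]$ in $V(A,B)$ for some $\psi$ and some scalar $\pi$. Let $P(A,B)\subset G(A,B)$ be the subgroup generated by the perfect homomorphisms.
\end{defi}

\begin{defi}
A separable algebra $A$ with shape system $(A_n)$ has a \emph{perfect diagonal} if $[p_n]\in P(A_n,A^+)$ for all $n$.
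\end{defi}

\begin{remark}
If $A$ is unital then $A^+=A\oplus\C$, and the condition is equivalent to $[p_n]\in P(A_n,A)$. Indeed, if $\varphi\oplus\psi\simeq\pi$ over $A$, then $(\varphi,0)\oplus(\psi,\pi)\simeq(\pi,\pi)$ over $A\oplus\C$. Theorem~\ref{thm:main1} shows that the condition does not depend on the shape system.
\end{remark}

\begin{example}\label{ex:q}
For every separable $D$, the algebra $(qD)^+$ has a perfect diagonal. In fact its identity is perfect: extend the homotopy of Lemma~\ref{lem:q}(ii) unitally.
\end{example}

\begin{lemma}\label{lem:perfect}
Let $B$ be unital, and let $\varepsilon^+\colon(qB)^+\to B$ be the unital extension of $\varepsilon$. Then
\[
\varepsilon^+\circ G(A,(qB)^+)=P(A,B)=\varepsilon^+\circ\widetilde G(A,qB).
\]
\end{lemma}

\begin{proof}
A homomorphism $b\colon A\to M_l((qB)^+)$ is the same as a homotopy in $M_{2l}(B)$ from $\pi\oplus\pi$ to $\varphi\oplus\psi$, where $\pi,\varphi,\psi\colon A\to M_l(B)$ and $\pi$ is scalar. The scalar part of $b$ is $\pi$, and $\varepsilon^+b=\varphi$. Thus $\varepsilon^+b$ is perfect.

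Conversely, suppose that $[\varphi]+[\psi]=[\pi]$ with $\pi$ scalar. After padding with zeros, we can regard $\pi$, $\varphi\oplus\pi$ and $\psi$ as maps into $M_l(B)$, with $l$ so large that $\pi\oplus\pi$ is homotopic to $(\varphi\oplus\pi)\oplus\psi$ in $M_{2l}(B)$. Such a homotopy is a homomorphism $b$ as above. Then $y=[b]-[\pi]$ belongs to $\widetilde G(A,qB)$, and $\varepsilon^+\circ y=[\varphi]$.
\end{proof}

\begin{prop}\label{prop:key}
If $A$ has a perfect diagonal, then condition \textup{(b)} of Theorem~\ref{thm:main1} holds.
\end{prop}

\begin{proof}
Fix $n$. Apply $\ell_{n+2}$ for the system $A^+=\colim_mA_m^+$ to the relation $[p_{n+4}]\in P(A_{n+4},A^+)$. The map $\ell_{n+2}$ is additive and sends scalar classes to scalar classes. Hence, for some $m$, the canonical map $A_{n+2}\to D:=A_m^+$ has its class in $P(A_{n+2},D)$. By Lemma~\ref{lem:perfect}, this class is $\varepsilon^+\circ y_0$ for some $y_0\in\widetilde G(A_{n+2},qD)$.

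Choose a shape system $(C_l)$ for $qD$, with canonical maps $c_l\colon C_l\to qD$. Applying $\ell_n$ for the system $(C_l^+)$, we find $l$ and $y\in G(A_n,C_l^+)$ such that $c_l^+\circ y$ is the restriction of $y_0$. Writing $\iota\colon A_n\to D$ for the canonical map, we have
\begin{equation}\label{eq:y}
y\in\widetilde G(A_n,C_l),\qquad \varepsilon^+\circ c_l^+\circ y=[\iota].
\end{equation}
None of these choices involves $B$. For separable unital $B$, Lemmas~\ref{lem:q}, \ref{lem:asymptotic} and~\ref{lem:sharp} give an additive map
\[
\sigma\colon E(D,B)\simeq[[qD,B\otimes\K]]\xrightarrow{\ \rho_l\ }V(C_l,B)\xrightarrow{\ y^\sharp\ }G(A_n,B).
\]
We claim that
\begin{equation}\label{eq:inverse}
\sigma\tau=\iota^*\colon G(D,B)\to G(A_n,B),\qquad \tau\sigma=\iota^*\colon E(D,B)\to E(A_n,B).
\end{equation}

Let $\varphi\colon D\to M_k(B)$ be a homomorphism. The class $\tau[\varphi]$ corresponds to the asymptotic morphism $\varphi\varepsilon$, and $\rho_l[\varphi\varepsilon]=[\varphi\varepsilon c_l]$. The map $\varphi\varepsilon^+c_l^+$ extends $\varphi\varepsilon c_l$ to $C_l^+$. By \eqref{eq:y},
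\[
\sigma\tau[\varphi]=[\varphi\varepsilon^+c_l^+]\circ y=[\varphi\iota].
\]
This proves the first identity, since both sides are additive. For $\xi\in E(D,B)$, the same three lemmas and \eqref{eq:y} give
\[
\tau\sigma(\xi)=\xi\circ\varepsilon\circ c_l\circ\tau(y)=\xi\circ\iota,
\]
which is the second identity.

It remains to pass from $D=A_m^+$ to $A_m$. The restriction $E(D,B)\to E(A_m,B)$ is surjective, so the second identity in \eqref{eq:inverse} gives the assertion about images. Now let $z\in G(A_m,B)$ satisfy $\tau z=0$, and extend it to $z'\in G(D,B)$. By split exactness, $\tau z'$ comes from $E(\C,B)=K_0(B)=G(\C,B)$ through $D\to\C$. Subtracting the corresponding element from $z'$ does not change $z$, so we may assume $\tau z'=0$. The restriction of $z$ to $A_n$ is then $\iota^*z'=\sigma\tau z'=0$.
\end{proof}

\section{The group completion theorem}\label{sec:completion}

In this section we pass from groups to spaces and finish the proof of Theorem~\ref{thm:main1}. All algebras are separable.

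\subsection{Recollections}
We follow \cite[\S\S1--2]{Bu}. The space $\cM_A(B)=\Hom(A,B\otimes\K)$ is a commutative monoid in spaces. It is the mapping space of the semi-additive $\infty$-category obtained from $\Cstar$-algebras by inverting homotopy equivalences and corner inclusions. Let $\cM_A(B)^\gp$ be its group completion, and put
\[
\cT_A(B):=\mathrm{fib}\big(\cM_A((B\otimes\K)^+)^\gp\to\cM_A(\C)^\gp\big),\qquad
\cR_A(B):=\lim_n\cT_{A_n}(B).
\]
The map whose fibre defines $\cT_A(B)$ is split, and $\cR_A$ is independent of the shape system.

Let $\bE(A,B)$ be the $E$-theory mapping spectrum. The $E$-theory functor preserves sequential inductive limits \cite{BD1}, so $\Omega^\infty\bE(A,B)=\lim_n\Omega^\infty\bE(A_n,B)$. The map $\alpha$ is the limit of the natural maps $\cT_{A_n}(B)\to\Omega^\infty\bE(A_n,B)$.

A functor to a left-exact additive $\infty$-category is \emph{homological} if it is reduced, homotopy invariant and stable, sends short exact sequences to fibre sequences, and preserves pullbacks along Schochet fibrations. The $E$-theory functor is the universal homological functor. Thus $\Omega^\infty\bE(A,-)$ is homological, and every homological functor inverts $E$-equivalences.

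\begin{lemma}\label{lem:telescope}
For every finite CW complex $Y$, the natural map
\[
\Gr[A,C(Y,D)\otimes\K]=\Gr[Y,\cM_A(D)]\too[Y,\cM_A(D)^\gp]
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Put $M=\cM_A(D)$. We use the following criterion \cite[Proposition 5.1]{BEH}. If the cyclic permutation of $x+x+x$ is a null-homotopic loop in $M$, then the localization $M[x^{-1}]$ is the colimit of the sequence $M\to M\to\cdots$ given by adding $x$.

Here $x+x+x=(3\cdot\id_D)\circ x$, and $D\otimes-$ is an additive functor. So the loop in question is the image of the permutation loop at $3\cdot\id_\C$ in $\cM_\C(\C)$. That component of $\cM_\C(\C)$ is the space $BU(3)$ of rank three projections in $\K$, which is simply connected. The criterion therefore applies to every $x$.

Now $M^\gp$ is a filtered colimit of localizations $M[x^{-1}]$, and $[Y,-]$ commutes with filtered colimits. Hence $[Y,M^\gp]$ is obtained from the monoid $[Y,M]$ by inverting the constant maps. Since it is a group, it is the Grothendieck group of $[Y,M]$.
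\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

The implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:key}, and (c)$\Rightarrow$(d) is clear.

Assume (b), and let $D$ be unital. Condition (b) implies that $G(A_n,D)\to E(A_n,D)$ is a pro-isomorphism of towers. So is $G(A_n,D)\to\Gr[A_n,D\otimes\K]$, by \eqref{eq:lift} for the constant system. Apply this to $C(S^k,D)$. Together with Lemma~\ref{lem:telescope}, it shows that
\[
[S^k,\cM_{A_n}(D)^\gp]\too[S^k,\Omega^\infty\bE(A_n,D)]=E(A_n,C(S^k,D))
\]
is a pro-isomorphism for every $k\geq0$. The $k$-th homotopy groups are natural direct summands of these groups, so we also get pro-isomorphisms on all homotopy groups.

Now take $D=(B\otimes\K)^+$ and $D=\C$, and pass to the split fibres. We find that $\pi_k\cT_{A_n}(B)\to\pi_k\bE(A_n,B)$ is a pro-isomorphism for all $k\ge0$ and all $B$. Pro-isomorphisms induce isomorphisms on $\lim$ and $\lim^1$, so the Milnor exact sequences give (c).

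Assume (d), and put $D=A^+$. The inclusion $A\to D\otimes e_{11}\subset(D\otimes\K)^+$ defines an element of $\pi_0\cR_A(D)$ whose $n$-th component is the class of $p_n$. By Lemma~\ref{lem:q}(i), it comes from $\pi_0\cR_A(qD)$. In particular, $[p_{n+2}]$ lies in the image of
\[
\Gr[A_{n+2},(qD\otimes\K)^+\otimes\K]\too\Gr[A_{n+2},(D\otimes\K)^+\otimes\K].
\]
Apply $\ell_n$ for the systems $M_k(qD)^+$ and $M_k(D)^+$. By naturality, for some $k$ the class $[p_n]$ lies in the image of
\[
G(A_n,M_k(qD)^+)\too G(A_n,M_k(D)^+).
\]
Compose with the unital map $M_k(D)^+\to M_k(D)$ which extends the identity. Since $M_k(qD)=q(M_k(D))$, Lemma~\ref{lem:perfect} gives $[p_n]\in P(A_n,M_k(D))$. Scalar matrices over $M_k(D)$ are scalar over $D$, so $[p_n]\in P(A_n,D)$. This is (a). \qed

\begin{cor}
For every $A$ in Bunke's class $\cU_{\mathrm{nq}}$ and every separable $B$, the map $\alpha$ is an equivalence.
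\end{cor}

\begin{proof}
The functor $\cR_A$ is homological by \cite[Theorem A]{Bu}.
\end{proof}

\section{Finite models}\label{sec:models}

This section gives a criterion for a perfect diagonal. Dadarlat \cite{Da2} cuts quasi-homomorphisms down to approximate representations by means of almost commuting projections; see also \cite{Da3}. We use a variant which asks only that a representation be locally contained in approximate homomorphisms of finite rank.

Throughout, $A$ is separable with shape system $(A_n)$, and $B$ is separable and unital.

\begin{notation}
Let $S(B):=\prod_i(B\otimes\K)/\bigoplus_i(B\otimes\K)$. It contains $B\otimes\K$ as the constant sequences. A homomorphism $\Theta\colon A\to S(B)$ is \emph{scalar} if it factors through $S(\C)$.

The algebra $S(B)$ is the inductive limit of the algebras $\prod_{i\ge j}(B\otimes\K)$. Applying \eqref{eq:lift0} to $\Theta p_{n+4}$, and then $\ell_n$ in each coordinate, we obtain a sequence in $V(A_n,B)$. It is well defined up to finitely many terms, and we denote it by $\langle\Theta\rangle$, suppressing $n$. It is additive in $\Theta$, invariant under homotopy, and natural in $B$. It consists of scalar classes if $\Theta$ is scalar. For a constant homomorphism $\varphi\colon A\to M_k(B)$ it is the constant sequence $[\varphi p_n]$.
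\end{notation}

\begin{defi}
A \emph{model} of a homomorphism $\varphi\colon A\to M(B\otimes\K)$ into the multiplier algebra is a homomorphism $\Theta\colon A\to S(B)$, together with an element $v\in S(B)$, such that
\[
v^*vk=k,\qquad \Theta(a)vk=v\,\varphi(a)k\qquad(a\in A,\ k\in B\otimes\K).
\]
The model is \emph{scalar} if $\Theta$ is.
\end{defi}

A \emph{Cuntz pair} over $B$ consists of homomorphisms $\varphi_\pm\colon A\to M(B\otimes\K)$ whose difference $d=\varphi_+-\varphi_-$ takes values in $B\otimes\K$. Given a model $(\Theta,v)$ of $\varphi_-$, put
\[
\Theta^d(a):=\Theta(a)+v\,d(a)\,v^*.
\]

\begin{lemma}\label{lem:transplant}
Let $(\varphi_+,\varphi_-)$ be a Cuntz pair such that $\varphi_-$ has a model $(\Theta,v)$.
\begin{itemize}
\item[(i)] $\Theta^d$ is a homomorphism, and $(\Theta^d,v)$ is a model of $\varphi_+$.
\item[(ii)] For two models $(\Theta_1,v_1)$ and $(\Theta_2,v_2)$ of $\varphi_-$, the maps $\Theta_1^d\oplus\Theta_2$ and $\Theta_1\oplus\Theta_2^d$ are homotopic. Hence the sequence
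\[
t(\varphi_+,\varphi_-):=\langle\Theta^d\rangle-\langle\Theta\rangle
\]
in $G(A_n,B)$ is independent of the model, up to finitely many terms.
\item[(iii)] If $\varphi_+$ and $\varphi_-$ have scalar models, then almost all terms of $t(\varphi_+,\varphi_-)$ lie in $P(A_n,B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The defining relations of a model, and their adjoints, give
\[
\Theta^d(a)\Theta^d(b)=\Theta(ab)+v\big(\varphi_-(a)d(b)+d(a)\varphi_-(b)+d(a)d(b)\big)v^*.
\]
The expression in parentheses is $d(ab)$. Moreover $\Theta^d(a)vk=v\varphi_-(a)k+vd(a)k=v\varphi_+(a)k$. This proves (i).

For (ii), let $w_s$ be the column with entries $(\cos s)v_1$ and $(\sin s)v_2$. It satisfies the relations of a model for $\Theta_1\oplus\Theta_2$. By the same computation,
\[
a\longmapsto(\Theta_1\oplus\Theta_2)(a)+w_s\,d(a)\,w_s^*,\qquad 0\le s\le\pi/2,
\]
is a path of homomorphisms. It has the required endpoints.

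For (iii), let $(\Theta,v)$ and $(\Psi,w)$ be scalar models of $\varphi_-$ and $\varphi_+$. Apply (ii) to the reversed pair $(\varphi_-,\varphi_+)$ and to the two models $(\Theta^d,v)$ and $(\Psi,w)$ of $\varphi_+$. Since $(\Theta^d)^{-d}=\Theta$, we find that $\Theta^d\oplus\Psi^{-d}$ is homotopic to the scalar homomorphism $\Theta\oplus\Psi$. So almost all terms of $\langle\Theta^d\rangle$ are perfect, as are those of $\langle\Theta\rangle$.
\end{proof}

\begin{defi}
A homomorphism $\varphi\colon A\to M(B\otimes\K)$, with unital extension $\varphi^+$, is \emph{weakly nuclear} if each compression $r_l\varphi^+(\cdot)r_l\colon A^+\to M_l(B)$ is a point-norm limit of maps $\beta\omega$, where $\omega\colon A^+\to M_k$ is unital completely positive and $\beta\colon M_k\to M_l(B)$ is completely positive.
\end{defi}

This condition is automatic when $A$ or $B$ is nuclear.

\begin{lemma}\label{lem:model}
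If $A$ is MF, then every weakly nuclear $\varphi\colon A\to M(B\otimes\K)$ has a scalar model.
\end{lemma}

\begin{proof}
Choose a unital embedding of $A^+$ in $\prod_iM_{k_i}/\bigoplus_iM_{k_i}$, and choose lifts $(\Pi_i(a))_i$ of its values, with $\Pi_i(1)=1$. Let $F_l\subset A^+$ be increasing finite sets which contain $1$ and have dense union.

Fix $l$. Choose $\omega$ and $\beta$ as in the definition, with $\beta\omega$ within $1/l$ of $r_l\varphi^+(\cdot)r_l$ on $F_l$. By Arveson's theorem, there is a unital completely positive map $N:=\prod_{i\ge l}M_{k_i}\to M_k$ which sends $(\Pi_i(a))_{i\ge l}$ to $\omega(a)$. Such a map is a point-norm limit of normal ones \cite[\S1.6]{BO}, hence of compressions of finite multiples of finitely many coordinates of $N$. Also, a square root of the Choi matrix of $\beta$ writes $\beta(x)=c^*(x\otimes1_k)c$, with $c$ a column over $M_l(B)$.

Combining these, we obtain a scalar matrix-valued map $\Theta_l$, which is a finite direct sum of maps $\Pi_i$ with $i\ge l$, and a finite matrix $v_l$ over $B$, such that
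\[
\|v_l^*\Theta_l(a)v_l-r_l\varphi^+(a)r_l\|<2/l\qquad(a\in F_l).
\]
Here $\Theta_l(1)v_l=v_l$, so the case $a=1$ shows that $(v_l)$ is bounded. Since only indices $i\ge l$ occur, the $\Theta_l$ define a scalar homomorphism $\Theta\colon A^+\to S(B)$.

Let $v\in S(B)$ be the class of $(v_l)$. For $k\in B\otimes\K$ we have $r_l\varphi^+(a)r_lk\to\varphi^+(a)k$ in norm. Therefore
\[
v^*\Theta(a)vk=\varphi^+(a)k\qquad(a\in A^+),
\]
and in particular $v^*vk=k$. For $x=\Theta(a)vk-v\varphi(a)k$, each of the four terms in the expansion of $x^*x$ is now $\pm k^*\varphi(a^*a)k$, and they cancel. Hence $x=0$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $A$ be MF. Let $B=A^+$, or $B=A$ if $A$ is unital, and let $p\colon A\to B\otimes\K$ be the corner inclusion. Suppose that there is a Cuntz pair $(\Phi_+,\Phi_-)$ over $C([0,1],B)$ such that
\begin{itemize}
\item[(i)] $\Phi_-$ has a model;
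\item[(ii)] its evaluation at $0$ is $(p,0)$;
\item[(iii)] both members of its evaluation at $1$ are weakly nuclear.
\end{itemize}
Then $A$ has a perfect diagonal.
\end{prop}

\begin{proof}
Evaluating a model of $\Phi_-$ gives models at both ends. The two evaluation maps are homotopic, so both ends have the same sequence $t$, up to finitely many terms. At $0$ we may compute $t$ with the model $\Theta=0$, $v=(r_i)_i$ of the zero map, and we get the constant sequence $[p_n]$. At $1$, almost all terms of $t$ lie in $P(A_n,B)$, by Lemmas~\ref{lem:model} and~\ref{lem:transplant}(iii).
\end{proof}

\begin{cor}\label{cor:nuclear}
Every separable nuclear quasidiagonal algebra has a perfect diagonal.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:criterion} to the constant pair $(p,0)$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $A$ be separable, simple and unital, with $K_*(A)\ne0$. If $A$ has a perfect diagonal, then it is MF. Hence, if $A$ is nuclear, it has a perfect diagonal if and only if it is quasidiagonal.
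\end{cor}

\begin{proof}
Take a unital shape system. If every $A_n$ has a non-zero finite-dimensional representation, these define a unital homomorphism $A\to\prod_nM_{k_n}/\bigoplus_nM_{k_n}$, which is injective by simplicity.

Otherwise, for large $n$ all scalar homomorphisms out of $A_n$ vanish. If $\varphi$ is perfect, then $\varphi(1)$ is a subprojection of a projection homotopic to zero, so $\varphi=0$. Thus $[p_n]=0$ for large $n$. Since $K_*(A)=\colim_nK_*(A_n)$, this forces $K_*(A)=0$.
\end{proof}

\section{Group $\Cstar$-algebras}\label{sec:groups}

We now apply the criterion to groups, and then show that property (T) is an obstruction.

\subsection{$K$-amenable groups}
A countable group $\Gamma$ is \emph{$K$-amenable} if the class of the trivial character lies in the image of $KK(\Cstar_r(\Gamma),\C)\to KK(\Cstar(\Gamma),\C)$; see \cite{Cu1}.

\begin{thm}\label{thm:groups}
Let $\Gamma$ be $K$-amenable, with $\Cstar(\Gamma)$ MF. Then $\Cstar(\Gamma)$ has a perfect diagonal. If moreover $\Gamma$ is exact and $\Cstar_r(\Gamma)$ is MF, then $\Cstar_r(\Gamma)$ has a perfect diagonal.
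\end{thm}

\begin{proof}
Let $A$ be the algebra in question, with canonical unitaries $u_g$. Let $\delta\colon A\to A\otimes_{\min}\Cstar(\Gamma)$ be the homomorphism $u_g\mapsto u_g\otimes g$. For a homomorphism $\pi$ out of $\Cstar(\Gamma)$, write $\pi^\delta=(\id\otimes\pi)\delta$.

Kasparov groups are groups of homotopy classes of Cuntz pairs \cite[\S4.1]{JT}. So $K$-amenability provides a Cuntz pair
\[
\pi_\pm\colon\Cstar(\Gamma)\to M(C[0,1]\otimes\K)
\]
which at $0$ consists of the trivial character and the zero map, and whose members at $1$ factor through $\Cstar_r(\Gamma)$. Then $\Phi_\pm:=\pi_\pm^\delta$ is a Cuntz pair over $B':=C([0,1],A)$, whose evaluation at $0$ is $(p,0)$. We verify the other two hypotheses of Proposition~\ref{prop:criterion}.

Since $C[0,1]$ is nuclear and $\Cstar(\Gamma)$ is MF, Lemma~\ref{lem:model} gives a scalar model $(\Theta,v)$ of $\pi_-$. Regard $v$ and the values of $\Theta$ as elements of $S(B')$. There they commute with the constant multipliers $u_g$. We claim that $u_g\mapsto u_g\Theta(g)$ defines a homomorphism $\Theta'\colon A\to S(B')$. For the full algebra this is the universal property. For the reduced algebra, exactness gives
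\[
A\otimes_{\min}S(\C)=\big(A\otimes_{\min}\textstyle\prod_i\K\big)/\big(A\otimes\textstyle\bigoplus_i\K\big).
\]
The right-hand side maps to $S(A)\subset S(B')$, and $\Theta'$ is the composite of this map with $\Theta^\delta$. For $a\in A$ and $k\in C[0,1]\otimes\K$ we have $v^*v(a\otimes k)=a\otimes k$ and
\[
\Theta'(u_g)\,v\,(a\otimes k)=u_ga\,\Theta(g)vk=u_ga\,v\,\pi_-(g)k=v\,\Phi_-(u_g)(a\otimes k).
\]
By linearity and density, $(\Theta',v)$ is a model of $\Phi_-$.

Finally, let $\pi\colon\Cstar_r(\Gamma)\to M(\K)$ be a homomorphism. We must show that $\pi^\delta$ is weakly nuclear. Adjoining the unit only contributes a summand which factors through $\C$, so it is enough to factor the compressions of $\pi^\delta$ on $A$. By Arveson's theorem and approximation by normal maps, $r_l\pi(\cdot)r_l$ is a point-norm limit of maps $w^*(\lambda(\cdot)\otimes1_m)w$. Here $\lambda$ is the regular representation, and $w\colon\C^l\to\ell^2(F)\otimes\C^m$ is a contraction with $F\subset\Gamma$ finite.

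Fell's unitary $W=\sum_hu_h\otimes e_{hh}$ satisfies $u_g\otimes\lambda_g=W(1\otimes\lambda_g)W^*$. Hence $r_l\pi^\delta(\cdot)r_l$ is a point-norm limit of the maps
\[
a\longmapsto c^*(1\otimes\lambda(a)\otimes1_m)c,\qquad c=(W^*\otimes1_m)(1\otimes w).
\]
As $c$ is supported on $F$, each of these factors through the compression of $\lambda$ to $\ell^2(F)$.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:special}}
Let $\Lambda$ be a finitely generated right-angled Artin group, and let $\pi$ be a faithful representation of $\Cstar(\Lambda)$. Write the image of each standard generator $s$ as $e^{ih_s}$, where $h_s$ is a bounded Borel function of $\pi(s)$. Commuting generators have commuting $h_s$, so $s\mapsto e^{ith_s}$ is a point-norm continuous path from the trivial representation to $\pi$. By Voiculescu's homotopy invariance theorem \cite[\S7.3]{BO}, the algebra $\Cstar(\Lambda)$ is quasidiagonal. The algebra $\Cstar_r(\Lambda)$ is MF by a theorem of Magee and Thomas \cite{MT}.

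The MF property of the full or reduced algebra passes to subgroups. It also passes to overgroups of finite index $k$, whose algebras embed in $k\times k$ matrices over the algebra of the subgroup. Thus $\Cstar(\Gamma)$ and $\Cstar_r(\Gamma)$ are MF.

The group $\Gamma$ is linear, hence exact \cite{GHW}. It has the Haagerup property, because $\Lambda$ acts properly on a CAT(0) cube complex and the property passes to subgroups and finite-index overgroups. So $\Gamma$ is $K$-amenable \cite{HK,Tu}. The first assertion now follows from Theorems~\ref{thm:groups} and~\ref{thm:main1}.

If $\Gamma$ is torsion-free, then $A$ is in the bootstrap class and $K_*(A)\simeq K_*(B\Gamma)$, again by \cite{HK,Tu}. The bootstrap class is equivalent to the $\infty$-category of $KU$-modules (see \cite[\S1]{BD2}), and $KU$-modules are determined by their homotopy groups. Hence $A$ corresponds to $KU\wedge B\Gamma_+$, and $\Omega^\infty\bE(A,\C)\simeq\Map(B\Gamma,\Z\times BU)$. \qed

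\begin{remark}
Willett's group of quasi-representations of $\Gamma$ is the Hausdorff quotient of $\pi_0\cR_{\Cstar(\Gamma)}(\C)$, by \cite[Theorem C]{Bu}. Willett's computation of it assumes the local lifting property, which already fails for the right-angled Artin group $F_2\times F_2$ \cite{Io,Ro}. Bunke treats, at the level of Hausdorff quotients, finite products of free products of groups with nuclear quasidiagonal $\Cstar$-algebras. Corollary~\ref{cor:special} needs no lifting property and determines all homotopy groups. It also shows that $\Cstar(\Gamma)\to\Cstar_r(\Gamma)$ induces an equivalence on $\cR$, although $\Cstar_r(\Gamma)$ is quasidiagonal only when $\Gamma$ is amenable.
\end{remark}

\subsection{Property (T)}
Kazhdan projections in tensor products have served as obstructions in $K$-theory since the work of Skandalis \cite{Sk}. They also show that nuclearity cannot be omitted from Corollary~\ref{cor:nuclear}.

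\begin{prop}\label{prop:T}
Let $\Gamma$ have property \textup{(T)}. Let $A$ be a quotient of $\Cstar(\Gamma)$ which has irreducible representations $\pi_k$ of finite dimensions $d_k\to\infty$. Then $A$ does not have a perfect diagonal.
\end{prop}

\begin{proof}
There are a finite generating set $S$ and $\kappa>0$ such that $\Delta=\sum_{s\in S}(1-s)^*(1-s)$ has spectrum in $\{0\}\cup[\kappa,\infty)$ in every unitary representation. Choose $0<\eta<\kappa/2$ with $4|S|\sqrt\eta\le\kappa/2$. Let $T=\prod_kM_{d_k}$ and $t_s=(\overline{\pi_k}(s))_k\in T$.

Take a unital shape system. For $n$ large, choose contractions $a_s\in A_n$ whose images in $A$ are close to the $u_s$, and put
\[
h:=\sum_{s\in S}(1-a_s\otimes t_s)^*(1-a_s\otimes t_s)\in A_n\otimes_{\max}T.
\]
We can arrange that the image of $h$ in $A\otimes_{\max}T$ is within $\eta/2$ of the image of $\Delta$ under $s\mapsto u_s\otimes t_s$. The maximal tensor product commutes with inductive limits, so after increasing $n$ the spectrum of $h$ avoids $\eta$. Let $Q$ be the spectral projection of $h$ for $[0,\eta]$.

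For $\varphi\colon A_n\to M_l(A)$, let $\mu_k(\varphi)$ be the rank of the image of $Q$ under $(\pi_k\varphi)\otimes\mathrm{pr}_k$. This defines homomorphisms $\mu_k\colon G(A_n,A)\to\Z$ which are non-negative on $V(A_n,A)$. By Schur's lemma, $\mu_k(p_n)=1$ for all $k$. It therefore suffices to show that every scalar $\pi\colon A_n\to M_l(\C)$ has $\mu_k(\pi)=0$ for large $k$. The same will then hold for each element of $P(A_n,A)$.

Suppose that $\mu_k(\pi)\ne0$. Then there is an operator $\xi\colon\C^{d_k}\to\C^l$ of Hilbert--Schmidt norm one such that each $\xi_s:=\pi(a_s)\xi\pi_k(s)^*$ satisfies $\|\xi_s-\xi\|_2\le\sqrt\eta$. We have $\|\xi_s^*\xi_s-\xi^*\xi\|_1\le2\sqrt\eta$. Also, $\pi_k(s)\xi^*\xi\pi_k(s)^*-\xi_s^*\xi_s$ is positive, with trace $1-\|\xi_s\|_2^2\le2\sqrt\eta$. The Powers--St\o rmer inequality gives
\[
\big\|\pi_k(s)|\xi|\pi_k(s)^*-|\xi|\big\|_2^2\le4\sqrt\eta.
\]
By the spectral gap, the squared distance from $|\xi|$ to the scalars is at most $4|S|\sqrt\eta/\kappa\le1/2$. Hence $(\mathrm{Tr}|\xi|)^2/d_k\ge1/2$. As $|\xi|$ has rank at most $l$, we have $(\mathrm{Tr}|\xi|)^2\le l$, and so $d_k\le2l$.
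\end{proof}

The quotients $\mathrm{SL}_3(\mathbb F_p)$ provide such representations for $\mathrm{SL}_3(\Z)$. This completes the proof of Theorem~\ref{thm:main2}.

\section{Continuous additive invariants}\label{sec:invariants}

In this last section we prove Theorem~\ref{thm:main3}.

\subsection{Proof of part (i)}
By \cite[Theorem 1.5]{DT}, the functor $F$ factors through an additive functor on $\Ho(\cM_\Mor)^{-1}$.

We first check that $F$ is homotopy invariant. Let $B$ be unital, $x\in F(C([0,1],B))$ and $t\in[0,1]$. The algebra $B$ is the inductive limit of the algebras $C(I,B)$, where $I$ runs over a shrinking sequence of closed neighbourhoods of $t$. So on some $I$ the element $x$ agrees with the constant element given by its value at $t$. Thus $t\mapsto F(\mathrm{ev}_t)x$ is locally constant, hence constant. By Remark~\ref{rem:DT}, we obtain maps $F(z)\colon F(A)\to F(B)$ for $z\in G(A,B)$, additive and compatible with composition.

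Let $A$ and $B$ be separable and unital, and suppose that $A$ has a perfect diagonal. Fix a unital shape system for $A$. By Theorem~\ref{thm:main1}(b), the map $\lim_nG(A_n,B)\to\lim_nE(A_n,B)$ is bijective. So each $\xi\in E(A,B)$ determines a unique compatible family $z_n(\xi)\in G(A_n,B)$ with $\tau z_n(\xi)=\xi p_n$. Define
\[
F(\xi):=\colim_nF(z_n(\xi))\colon F(A)=\colim_nF(A_n)\too F(B).
\]
This is additive in $\xi$, and $F(\tau z)=F(z)$ for $z\in G(A,B)$.

Suppose that $B$ also has a perfect diagonal, with unital shape system $(B_l)$ and canonical maps $b_l$. Let $\zeta\in E(B,C)$, with $C$ separable and unital. Given $n$, take $m$ as in Theorem~\ref{thm:main1}(b). By \eqref{eq:lift}, we have $z_m(\xi)=b_l\circ z'$ for some $l$ and some $z'\in G(A_m,B_l)$. The elements $z_l(\zeta)\circ z'$ and $z_m(\zeta\xi)$ have the same image under $\tau$, so they agree on $A_n$. It follows that $F(\zeta\xi)$ and $F(\zeta)F(\xi)$ agree on the image of $F(A_n)$. Since $n$ was arbitrary, they are equal. \qed

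\subsection{Proof of part (ii)}
Recall from \cite[\S\S1--2]{Bu} that $j$ is the universal functor from separable $\Cstar$-algebras to an additive $\infty$-category which is homotopy invariant, inverts corner inclusions, and preserves finite products and countable filtered colimits. The $E$-theory functor factors through a functor $e_\cU$ on $\cU$. Moreover
\[
\cR_A(B)=\Hom_\cU\big(j(A),\ \mathrm{fib}\big(j((B\otimes\K)^+)\to j(\C)\big)\big),
\]
and $\alpha$ is induced by $e_\cU$.

Let $B$ be unital. Then $M_k(B)^+\simeq M_k(B)\times\C$, so the inclusion and the unit give an equivalence $j(M_k(B))\oplus j(\C)\simeq j(M_k(B)^+)$. Passing to the colimit over $k$ identifies the fibre above with $j(B\otimes\K)\simeq j(B)$. By Theorem~\ref{thm:main1}, the functor $e_\cU$ is therefore fully faithful on unital algebras with a perfect diagonal.

Every separable $D$ is a retract in $E$-theory of $(qD)^+$, by Lemma~\ref{lem:q}(i) and split exactness. This algebra is unital and has a perfect diagonal, by Example~\ref{ex:q}. Finally, the separable $E$-theory $\infty$-category has countable colimits \cite{BD1}, so it is idempotent complete. \qed

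\begin{remark}
Since $\C$ has a perfect diagonal, Theorem~\ref{thm:main1} contains the corepresentability of $K$-theory, of which \cite[Theorem 1.6]{DT} is the statement in degree zero. For nuclear quasidiagonal algebras, $E$-theory agrees with $KK$-theory, and part (i) can also be approached through \cite[Theorem B]{Bu}, because it only sees Hausdorff quotients. Part (ii) requires the full statement of Theorem~\ref{thm:main1}.
\end{remark}

\end{document}
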